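# A sharp localisation transition for the edge-reinforced branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supercritical branching population moves on a graph. Each particle picks an edge with probability proportional to the $\alpha$-th power of its weight, and every crossing increases that weight by one. We prove that on $\mathbb Z^d$ this model has a phase transition exactly at $\alpha=1$, in every dimension and for all initial weights. For $\alpha<1$ the descendants of a single particle satisfy an almost sure central limit theorem, with an explicit diffusion constant that vanishes as $\alpha\uparrow1$. For $\alpha\ge1$ the population localises: the traversal frequencies converge in total variation to a random probability measure. The limit charges every edge when $\alpha=1$, and it lives on finite clusters when $\alpha>1$. The transition occurs at $\alpha=1$ on every infinite graph of bounded degree and polynomial growth, and for every finite initial population. The main tool is a free energy that is monotone, up to summable errors, for all $\alpha$.

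**AMS Subject Classification:** 60K35, 60J80, 60F05, 60K37.

## 1. Introduction

### 1.1. The model and results

Giambartolomei and Sidorova [12] introduced a version of the edge-reinforced random walk (ERRW) in which a Galton–Watson population shares a single set of edge weights. They analysed linear reinforcement on a triangle, and pointed to general graphs and to feedback as the directions to pursue. We take up both, and address the basic question for a reinforced process on an infinite graph: is the reinforcement strong enough to stop the particles from spreading?

Let $G=(V,E)$ be a connected simple graph with bounded degrees and at least one edge. We write $uv$ for an edge and $(u,v)$ for that edge oriented from $u$ to $v$. The $\ell_1$-norm is denoted by $\|\cdot\|$, and $f(A)=\sum_{a\in A}f(a)$.

Fix a feedback parameter $\alpha>0$ and an offspring variable $Z\ge1$ with mean $\mu>1$ and $\mathbb E(Z^2)<\infty$. The state at time $n$ consists of the particle numbers $N_n(u)$ and the edge weights $T_n(e)$. The initial state is deterministic. We assume that $0<\|N_0\|<\infty$ and that $T_0$ is bounded away from zero and infinity.

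In step $n+1$ every particle is replaced by an independent number of children distributed as $Z$. Each child at $u$ then jumps, independently, to a neighbour $v$ chosen with probability
$$P_n(u,v)=\frac{T_n(uv)^\alpha}{\sum_{w\sim u}T_n(uw)^\alpha}.$$
If $B_{n+1}(u,v)$ children jump from $u$ to $v$, we put
$$N_{n+1}(v)=\sum_{u\sim v}B_{n+1}(u,v),\qquad T_{n+1}(uv)=T_n(uv)+B_{n+1}(u,v)+B_{n+1}(v,u).$$
Let $\mathcal F_n$ be generated by the first $n$ steps. The model of [12] is the case of the triangle with $\alpha=1$.

Let $V_n$ be the set of vertices within distance $n$ of the support of $N_0$, and let $E_n$ be the set of edges with an endpoint in $V_n$. We study the probability vectors
$$\pi_n=\frac{N_n}{\|N_n\|},\qquad \Theta_n=\frac{T_n\mathbf 1_{E_n}}{S_n},\qquad\text{where } S_n=T_n(E_n).$$
Throughout, the graph is assumed to grow more slowly than the population:
$$\limsup_{n\to\infty}|V_n|^{1/n}<\mu. \tag{G}$$
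This holds for all $\mu$ on every graph of subexponential growth. Under (G) the initial weights make an exponentially small contribution to $\Theta_n$, so $\Theta_n$ is essentially the vector of traversal frequencies. A *cluster* of a vector $\Theta$ is a connected component of the subgraph formed by the edges with $\Theta(e)>0$.

Our main result describes the three phases on the lattice.

**Theorem 1.** *Let $G=\mathbb Z^d$, $d\ge1$, and suppose that all initial particles occupy sites with even coordinate sum (for example, there is one particle at the origin). The following statements hold almost surely.*

1. *If $\alpha<1$, then the image of $\pi_n$ under $u\mapsto u/\sqrt n$ converges weakly to the centred Gaussian law with covariance $\frac{\sigma^2}{d}I$, where*
$$\sigma^2=\frac{(1-\alpha)(\mu+1)}{\mu+1+\alpha(\mu-1)}.$$
*More precisely, uniformly for $\xi$ in bounded sets,*
$$\sum_u e^{i\xi\cdot u/\sqrt n}\,\pi_n(u)=e^{-\sigma^2|\xi|^2/(2d)}+O\big(n^{-1/2}\log^3n\big).$$

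2. *If $\alpha=1$, then $\Theta_n$ converges to a probability vector $\Theta$ with $\Theta(e)>0$ for every $e\in E$. For every $\vartheta>\mu^{-1/2}$, both $\|\Theta_n-\Theta\|$ and $\Theta(E\setminus E_n)$ are $O(\vartheta^n)$.*

3. *If $\alpha>1$, then $\Theta_n$ converges in $\ell_1$ to a probability vector $\Theta$. All its clusters are finite, and $\Theta$ is constant on each of them.*

The constant $\sigma^2$ does not depend on the dimension or the initial weights, and it depends on $Z$ only through the mean. The next two theorems show that the location of the transition depends neither on the lattice structure nor on the parity of the initial population.

**Theorem 2.** *Let $\alpha\ge1$, let $G$ satisfy* (G), *and let $N_0$ be arbitrary. Almost surely each of the sequences $(\Theta_n)$, $(\pi_{2n})$ and $(\pi_{2n+1})$ converges in $\ell_1$. If $\alpha>1$, then the clusters of $\Theta=\lim\Theta_n$ are finite and $\Theta$ is constant on each of them.*

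In particular, for every $\varepsilon>0$ some finite random set of vertices holds a proportion at least $1-\varepsilon$ of the population at all times, and $\inf_n\max_u\pi_n(u)>0$. For $\alpha<1$ the opposite happens.

**Theorem 3.** *Let $\alpha<1$, suppose that $|V_n|$ grows at most polynomially, and let $N_0$ be arbitrary. If $G$ is infinite, then almost surely*
$$\sum_{k\le n}\max_u\pi_k(u)^4=O(\log^3n).$$
*If $G$ is finite, then $\Theta_n$ converges almost surely to the uniform vector on $E$.*

Some questions remain open. For $\alpha>1$ we expect each cluster to be a single edge, but we do not prove this. We also do not identify the scaling limit on $\mathbb Z^d$ when $\alpha<1$ and both parities are occupied, and we do not treat graphs violating (G).

### 1.2. Related work and motivation

The linear ERRW of one particle goes back to Coppersmith and Diaconis [5]. On $\mathbb Z^d$ it is recurrent for small initial weights [1, 16]. For $d\ge3$ it is transient when the initial weights are large [9]. Theorem 2 shows that branching removes this dependence on the dimension and the weights. For $\alpha>1$ a single walker on a graph of bounded degree ends up on one edge. This was proved by Limic [13], following Davis [8] and Sellke [18], and extended to more general weights in [14, 6].

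Much less is known when several particles share the weights, because partial exchangeability is lost. Gantert, Michel and Reis [10] study finitely many walkers on $\mathbb Z$ and on a three-vertex path. Schapira [17] considers vertex reinforcement for a walk on $\mathbb Z$ indexed by a critical tree conditioned to survive. On stars, the supercritical edge-reinforced model is related to time-dependent balls and bins with feedback [19, 11].

The closest work is [12], which proves convergence of the frequencies on the triangle for $\alpha=1$. We take two ideas from it. One is to view the process as a deterministic system with exponentially small perturbations. The other is the $\ell_1$-contraction of the distance between $\pi_n$ and the stationary law, which is the case $b=\frac12$ of Lemma 5.3 below. The rest of the argument in [12] uses the low dimension and compactness of the state space, and on an infinite graph compactness is precisely what has to be proved.

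Without reinforcement, the central limit theorem for $\pi_n$ is classical and holds with $\sigma^2=1$; see Biggins [4]. Yoshida [20] proves a version in a weakly disordered space-time random environment. Continuum equations for populations that aggregate by reinforcement were studied by Othmer and Stevens [15]. The monotonicity of our free energy is an instance of alternating minimisation in the spirit of Csiszár and Tusnády [7]. An entropy function of a different form is used for vertex reinforcement in [3].

### 1.3. Heuristics and an overview of the paper

Since the population grows exponentially, the weights are dominated by the last few generations. Thus $\Theta_n$ is locally almost proportional to $\pi_n$. A slowly varying density moving among conductances $\Theta^\alpha$ on $\mathbb Z^d$ should then satisfy
$$\partial_t\pi=\tfrac1{2d}\operatorname{div}\big(\nabla\pi-\alpha\pi\nabla\log\Theta\big)\approx\tfrac{1-\alpha}{2d}\operatorname{div}\nabla\pi .$$
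This predicts the critical value, but it gives the wrong diffusion constant. A current of particles reinforces the edges just behind it, and those edges pull particles back at the next step. This effect accounts for the remaining factor in $\sigma^2$.

Section 2 bounds the random fluctuations. In Section 3 we introduce the free energy, which equals $\alpha-1$ times an entropy up to a bounded term. Its total decrease by time $n$ is therefore bounded for $\alpha\ge1$, and is $O(\log n)$ for $\alpha<1$ on graphs of polynomial growth. In Section 4 this logarithmic bound controls all the nonlinear terms, which gives Theorems 3 and 1(1).

For $\alpha=1$ the entropy drops out and gives no tightness. In Section 5 we instead construct a bounded multiplicative correction of $\Theta_n$ whose increments are summable in $\ell_1$. In Section 6 we show that for $\alpha>1$ a heavy edge belongs to a cluster that traps its mass.

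The letters $c,C$ denote positive constants that do not depend on time, vertices or edges. They are deterministic in moment estimates and may otherwise depend on the realisation. All statements about trajectories hold almost surely.

## 2. The random perturbations

In this section we show that the process follows its conditional mean up to errors that are exponentially small in $\ell_1$.

Fix $\nu\in(1,\mu)$ with $|E_n|=O(\nu^n)$, and fix $\vartheta\in(\sqrt{\nu/\mu},1)$. The bounds below hold for every such $\vartheta$, so polynomial factors can be absorbed into $O(\vartheta^n)$. For a function $F$ on oriented edges write $F^{\mathsf T}(u,v)=F(v,u)$ and $\bar F(uv)=F(u,v)+F(v,u)$. Put
$$\rho=1-\frac1\mu,\qquad F_n=\frac{B_n}{\|N_n\|},\qquad Q_{n+1}(u,v)=\pi_n(u)P_n(u,v),\qquad m_n(u)=\sum_{v\sim u}\Theta_n(uv).$$
Both $F_n^{\mathsf T}$ and $Q_{n+1}$ are probability vectors with first marginal $\pi_n$.

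Given $\mathcal F_n$, the variable $B_{n+1}(u,v)$ is a sum of $N_n(u)$ independent copies of a $\mathrm{Bin}(Z,P_n(u,v))$ variable. Hence
$$\mathbb E[B_{n+1}(u,v)\mid\mathcal F_n]=\mu N_n(u)P_n(u,v),\qquad \operatorname{Var}(B_{n+1}(u,v)\mid\mathcal F_n)\le\mathbb E(Z^2)N_n(u)P_n(u,v). \tag{2.1}$$

**Proposition 2.1.** *The following hold, uniformly over edges and vertices.*

(a) *$\|N_n\|\asymp S_n\asymp\mu^n$ and $\|N_n\|/S_n=\rho+O(\vartheta^n)$.*

(b) *$\|F_{n+1}-Q_{n+1}\|=O(\vartheta^n)$.*

(c) *$\Theta_{n+1}=(1+O(\vartheta^n))\big((1-\rho)\Theta_n+\rho\bar F_{n+1}\big)$ on $E_n$, and*
$$\|\Theta_{n+1}-(1-\rho)\Theta_n-\rho\bar Q_{n+1}\|=O(\vartheta^n).$$

(d) *$\Theta_n\le C\Theta_{n+1}$, $\ \bar F_n\le(\rho^{-1}+o(1))\Theta_n$, $\ \pi_n\le(\rho^{-1}+o(1))m_n$, and $\Theta_n\ge c\mu^{-n}$ on $E_n$.*

*Proof.* By (2.1) and the Cauchy–Schwarz inequality,
$$\mathbb E\big\|B_{n+1}-\mu\|N_n\|Q_{n+1}\big\|\le C\big(|E_n|\,\mathbb E\|N_n\|\big)^{1/2}\le C(\nu\mu)^{n/2}.$$
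Markov's inequality and the Borel–Cantelli lemma show that this norm is $O(\vartheta^n\mu^n)$. In particular $\|N_{n+1}\|=\mu\|N_n\|+O(\vartheta^n\mu^n)$, so $\mu^{-n}\|N_n\|=\mathcal W+O(\vartheta^n)$ for some $\mathcal W$.

The normalised size of a supercritical Galton–Watson process with finite variance has a positive limit on survival [2, §I.6]. Since $Z\ge1$, we have $\mathcal W>0$. Also
$$S_n=\sum_{k=1}^n\|N_k\|+O(\nu^n)=\mu^n\big(\mathcal W/\rho+O(\vartheta^n)\big).$$
This gives (a) and (b).

For (c), use $S_{n+1}\Theta_{n+1}=S_n\Theta_n+\|N_{n+1}\|\bar F_{n+1}$ on $E_n$, and $\Theta_{n+1}(E\setminus E_n)=O(\nu^n\mu^{-n})$. Part (d) follows from (a), since $\bar B_n\le T_n$ and $c\le T_n\le T_{n+1}$. ∎

## 3. The free energy

We now construct the Lyapunov function and describe what a small decrease in it means at a given vertex.

For probability vectors $p,q$ let $\mathrm{KL}(p\,|\,q)=\sum p\log(p/q)$ and $h^2(p,q)=\sum(\sqrt p-\sqrt q)^2$. We use the standard inequalities
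$$h^2(p,q)\le\mathrm{KL}(p\,|\,q),\qquad h^2(p,q)\le\|p-q\|\le2h(p,q).$$
For $n\ge1$ define the *free energy* and the *dissipation* by
$$\mathcal G_n=\sum_{(u,v)}F_n(u,v)\log\frac{F_n(u,v)}{\Theta_n(uv)^\alpha},\qquad D_n=h^2(F_n^{\mathsf T},Q_{n+1})+h^2(\bar Q_{n+1},\Theta_n)+\vartheta^n .$$

**Proposition 3.1.** *For every $\alpha>0$ we have $\mathcal G_n-\mathcal G_{n+1}\ge cD_n-C\vartheta^n$.*

*Proof.* The sum defining $\mathcal G_n$ is unchanged if $F_n$ is replaced by $F_n^{\mathsf T}$. The ratio $Q_{n+1}(u,v)/\Theta_n(uv)^\alpha$ depends only on $u$, and $F_n^{\mathsf T}$ and $Q_{n+1}$ have the same first marginal. Therefore
$$\mathcal G_n=\sum Q_{n+1}\log\frac{Q_{n+1}}{\Theta_n^\alpha}+\mathrm{KL}(F_n^{\mathsf T}\,|\,Q_{n+1}).$$
The non-zero entries of $F_{n+1}$, $Q_{n+1}$ and $\Theta_n$ lie in $[e^{-Cn},1]$, and $x\log x$ has Lipschitz constant $O(n)$ on $\{0\}\cup[e^{-Cn},1]$. By Proposition 2.1(b), replacing $Q_{n+1}$ by $F_{n+1}$ in the first sum therefore costs $O(\vartheta^n)$. Next,
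$$\sum F_{n+1}\log\frac{F_{n+1}}{\Theta_n^\alpha}=\mathcal G_{n+1}+\alpha\sum_e\bar F_{n+1}(e)\log\frac{\Theta_{n+1}(e)}{\Theta_n(e)} .$$
By Proposition 2.1(c) and the inequality $\log(1-\rho+\rho x)\ge\rho\log x$, the last sum is at least $\rho\,\mathrm{KL}(\bar F_{n+1}\,|\,\Theta_n)-O(\vartheta^n)$. Thus
$$\mathcal G_n-\mathcal G_{n+1}\ge\mathrm{KL}(F_n^{\mathsf T}\,|\,Q_{n+1})+\alpha\rho\,\mathrm{KL}(\bar F_{n+1}\,|\,\Theta_n)-O(\vartheta^n).$$
The claim follows because $h^2(\bar F_{n+1},\bar Q_{n+1})=O(\vartheta^n)$. ∎

Let $\mathcal H_n=-\sum_e\bar F_n(e)\log\Theta_n(e)$.

**Lemma 3.2.** *If $\alpha\ge1$ then $\sum_nD_n<\infty$. If $\alpha>1$ then also $\sup_n\mathcal H_n<\infty$. If $\alpha<1$ then $\sum_{k\le n}D_k\le C\log(2|E_{n+1}|)$.*

*Proof.* We have $\mathcal G_n=\sum F_n\log(F_n/\Theta_n)+(\alpha-1)\mathcal H_n$. The first sum is at least $-\log2$ by Jensen's inequality, and it is bounded above because $\bar F_n\le C\Theta_n$. The latter bound also gives $0\le\mathcal H_n\le\log|E_n|+C$. Now sum Proposition 3.1. ∎

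When $m_n(u)>0$, let $p_n(u)$ be the probability vector with entries $p_n(u,v)=\Theta_n(uv)/m_n(u)$, $v\sim u$. Then $Q_{n+1}(u,\cdot)=\pi_n(u)\Pi(p_n(u))$, where
$$\Pi(p)_i=\frac{p_i^\alpha}{\sum_jp_j^\alpha}.$$
Denote by $p^*$ the uniform probability vector of the relevant dimension. The map $\Pi$ is continuous on the simplex and smooth near $p^*$, and
$$\Pi(p)-p^*=\alpha(p-p^*)+O(\|p-p^*\|^2) \tag{3.1}$$
on the whole simplex. For $\alpha\neq1$ its fixed points are the vectors that are uniform on a non-empty subset of the coordinates.

Define the local defect by
$$\begin{aligned}\eta_n(u)=\frac1{m_{n+1}(u)}\sum_{v\sim u}\Big[&|F_{n+1}(u,v)-Q_{n+1}(u,v)|+|F_n(v,u)-Q_{n+1}(u,v)|\\&+|\bar F_{n+1}(uv)-\Theta_n(uv)|+|\Theta_{n+1}(uv)-\Theta_n(uv)|\Big],\end{aligned}$$
with $\eta_n(u)=0$ if $m_{n+1}(u)=0$. Every entry appearing here is at most $Cm_{n+1}(u)$. Each of the four pairs of vectors is at $h^2$-distance $O(D_n)$, by Proposition 2.1(b) and (c). Since $(x-y)^2\le4\max\{x,y\}(\sqrt x-\sqrt y)^2$, we obtain
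$$\sum_um_{n+1}(u)\eta_n(u)^2\le CD_n. \tag{3.2}$$
Directly from the definition, if $m_n(u)>0$ then
$$|m_{n+1}(u)-m_n(u)|\le\eta_n(u)m_{n+1}(u),\qquad\|p_{n+1}(u)-p_n(u)\|\le2\eta_n(u). \tag{3.3}$$

**Lemma 3.3.** *Let $\alpha\ne1$ and $m_n(u)>0$, and put $\eta=\eta_n(u)+\eta_{n+1}(u)$.*

(a) *If $\eta\le\frac12$ then $|\pi_n(u)+\pi_{n+1}(u)-m_n(u)|\le4\eta\, m_n(u)$.*

(b) *For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, if $\eta\le\varepsilon'$, then $p_n(u)$ is within $\varepsilon$ of a fixed point of $\Pi$.*

(c) *There is $\varepsilon_0>0$ such that $\|p_n(u)-p^*\|\le\varepsilon_0$ implies $\|p_n(u)-p^*\|\le C\eta$.*

*Proof.* We may assume $\eta\le\frac12$. The difference $\Theta_n(uv)-Q_{n+1}(u,v)-Q_{n+2}(u,v)$ equals
$$\big[\Theta_n(uv)-\bar F_{n+1}(uv)\big]+\big[F_{n+1}(u,v)-Q_{n+1}(u,v)\big]+\big[F_{n+1}(v,u)-Q_{n+2}(u,v)\big].$$
Omitting $u$ from the notation and using (3.3), we get
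$$\|m_np_n-\pi_n\Pi(p_n)-\pi_{n+1}\Pi(p_{n+1})\|\le\eta_nm_{n+1}+\eta_{n+1}m_{n+2}\le4\eta\,m_n .$$
Summing the coordinates gives (a). It follows that
$$\|p_n-\Pi(p_n)\|\le8\eta+3\|\Pi(p_{n+1})-\Pi(p_n)\|,$$
where $\|p_{n+1}-p_n\|\le2\eta$. The degrees are bounded, so only finitely many simplices occur, and (b) follows by compactness. For (c) we may assume $\eta$ small, and then we use (3.1), $\alpha\ne1$, and the smoothness of $\Pi$ near $p^*$. ∎

## 4. Sublinear reinforcement

In this section $\alpha<1$ and $|V_n|=O(n^\gamma)$ for some $\gamma$. Our goal is to bound
$$R_n=\sum_{u:\,m_n(u)>0}m_n(u)\|p_n(u)-p^*\|^2 .$$
The dissipation alone does not control $R_n$, since it is also small when $p_n(u)$ is near a fixed point of $\Pi$ on the boundary of the simplex. We show that such a state is left within $O(\log n)$ steps.

**Proposition 4.1.** *$\sum_{k\le n}R_k=O(\log^3n)$.*

*Proof.* By (2.1), Chebyshev's inequality and the Borel–Cantelli lemma, for all large $j$ and all oriented edges,
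$$N_j(u)P_j(u,v)\ge\mu^{(1-\alpha)j/2}\quad\Longrightarrow\quad B_{j+1}(u,v)\ge N_j(u)P_j(u,v). \tag{4.1}$$
Let $n$ be large and let $L=2\lceil\log n/\log(1/\alpha)\rceil$, so that $\alpha^{L/2}\le1/n$. Vertices with $m_n(u)<n^{-\gamma-2}$ contribute $O(n^{-2})$ to $R_n$.

Fix $u$ with $m_n(u)\ge n^{-\gamma-2}$, and omit it from the notation where possible. Some edge at $u$ has been crossed, so $u\in V_n$. Hence $p_j(u,v)\ge c\mu^{-j}$ for all $j\ge n$ and $v\sim u$.

*Step 1.* We show that there is $\varepsilon_1\in(0,\frac18)$, independent of $n$ and $u$, such that
$$\sum_{k=n}^{n+L}\eta_k\le\varepsilon_1\quad\Longrightarrow\quad\|p_n-p^*\|\le\varepsilon_0. \tag{4.2}$$
Assume the left-hand side. By (3.3) we have $\frac12m_n\le m_k\le2m_n$ and $\|p_k-p_n\|\le2\varepsilon_1$ for $n\le k\le n+L$.

Let $n\le k\le n+L-2$. By Lemma 3.3(a), $\pi_j\ge m_n/8$ for some $j\in\{k,k+1\}$. Since $P_j(u,v)\ge c\,p_j(u,v)^\alpha$, we have $N_j(u)P_j(u,v)\ge cn^{-\gamma-2}\mu^{(1-\alpha)j}$. So (4.1) applies and gives
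$$\Theta_{j+1}(uv)\ge c\,m_n\,p_j(u,v)^\alpha .$$
Using $\Theta_i\le C\Theta_{i+1}$ we deduce $p_{k+2}(u,v)\ge c_1p_k(u,v)^\alpha$, where $c_1\in(0,1)$ does not depend on $\varepsilon_1$. After $L/2$ iterations,
$$p_{n+L}(u,v)\ge c_1^{1/(1-\alpha)}(c\mu^{-n})^{\alpha^{L/2}}\ge c_2,$$
where $c_2>0$ is also independent of $\varepsilon_1$. All coordinates of $p_n$ are therefore at least $c_2-2\varepsilon_1$. For small $\varepsilon_1$, the fixed point provided by Lemma 3.3(b) must be $p^*$. This proves (4.2).

*Step 2.* We show that
$$m_n\|p_n-p^*\|^2\le CL\sum_{k=n}^{n+L}m_{k+1}\eta_k^2. \tag{4.3}$$
If the left-hand side of (4.2) holds, this follows from Lemma 3.3(c). Otherwise let $j\le n+L$ be the first index with $\sum_{k=n}^j\eta_k>\varepsilon_1$. For $n\le k\le j$ we have $m_{k+1}\ge cm_k\ge cm_n/2$. By the Cauchy–Schwarz inequality the right-hand side of (4.3) is then at least $c\varepsilon_1^2m_n$, and (4.3) follows after increasing $C$.

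*Step 3.* Summing (4.3) over $u$ and using (3.2) gives
$$R_n\le CL\sum_{k=n}^{n+L}D_k+Cn^{-2}.$$
Hence $\sum_{k\le n}R_k\le C\log^2n\sum_{k\le2n}D_k+C$, and Lemma 3.2 completes the proof. ∎

*Proof of Theorem 3.* If two edges $e,e'$ share a vertex $v$ with $m_n(v)>0$, then
$$|\Theta_n(e)-\Theta_n(e')|\le m_n(v)\|p_n(v)-p^*\|\le\sqrt{R_n}. \tag{4.4}$$
The outer inequality is trivial if $m_n(v)=0$.

Let $G$ be infinite and put $M=\max_e\Theta_n(e)$. By (4.4), at least $M/(2\sqrt{R_n})$ edges have weight at least $M/2$. Hence $M^4\le16R_n$. Since $\max_u\pi_n(u)\le CM$, the first claim follows from Proposition 4.1.

Let $G$ be finite. Proposition 4.1 and (4.4) show that the uniform vector is a limit point of $(\Theta_n)$. By Lemma 3.2 we have $D_n\to0$. Thus $\|\Theta_{n+1}-\Theta_n\|\to0$, and the set of limit points is connected. By (3.2) and Lemma 3.3(b), a limit point with positive coordinates is uniform. The uniform vector is therefore an isolated limit point, and so it is the only one. ∎

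We turn to the lattice. Let $\mathbb L_n$ be the set of sites whose coordinate sum has the parity of $n$. Under the assumption of Theorem 1, $\pi_n$ is supported on $\mathbb L_n$.

*Proof of Theorem 1(1).* Every edge can be written uniquely as $\{u,u+y\}$, with $u\in\mathbb L_n$ and $y$ one of the $2d$ unit vectors. Sums below run over such $u$ and $y$. For the current value of $n$, abbreviate
$$Q(u,y)=Q_{n+1}(u,u+y),\qquad\Theta(u,y)=\Theta_n(\{u,u+y\}).$$
Put $\chi_n=R_n+D_n$, so that $\sum_{k\le n}\chi_k=O(\log^3n)$.

*Step 1: linearisation.* Here $\bar Q_{n+1}(\{u,u+y\})=Q(u,y)$, and $\pi_n(u)-m_n(u)=\sum_y(Q-\Theta)(u,y)$. As in (3.2), this gives
$$\sum_{u:\,m_n(u)>0}\frac{(\pi_n(u)-m_n(u))^2}{m_n(u)}\le CD_n .$$
Together with (3.1) and the Cauchy–Schwarz inequality, it yields
$$\sum_{u,y}\Big(\Big|Q(u,y)-\frac{\pi_n(u)}{2d}\Big|+\Big|\Theta(u,y)-\frac{\pi_n(u)}{2d}\Big|\Big)\le C\sqrt{\chi_n}. \tag{4.5}$$
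At each $u$, the vector $Q-\alpha\Theta$ differs from a multiple of $p^*$ by
$$\pi_n\big(\Pi(p_n)-p^*-\alpha(p_n-p^*)\big)+\alpha(\pi_n-m_n)(p_n-p^*).$$
Since $\sum_yy=0$, the same estimates give
$$\sum_u\Big|\sum_yy\,\big(Q(u,y)-\alpha\Theta(u,y)\big)\Big|\le C\chi_n. \tag{4.6}$$

*Step 2: Fourier transform.* For $|\xi|\le1$ put
$$\hat\pi_n=\sum_ue^{i\xi\cdot u}\pi_n(u),\qquad J_n=\sum_{u,y}e^{i\xi\cdot u}\,y\,\Theta(u,y).$$
Note that $|J_n|\le1$. The vectors $F_{n+1}$ and $Q_{n+1}$ have equal mass and are supported within distance $Cn$ of the origin. By Proposition 2.1(b),
$$\hat\pi_{n+1}=\sum_{u,y}e^{i\xi\cdot(u+y)}Q(u,y)+O(|\xi|\vartheta^n).$$
Expand $e^{i\xi\cdot y}$ to second order. Use (4.6) for the linear term and (4.5) for the quadratic term. Since $\sum_yy\,(\xi\cdot y)=2\xi$ and $|\xi|\sqrt{\chi_n}\le\chi_n+|\xi|^2$, we get
$$\hat\pi_{n+1}=\Big(1-\frac{|\xi|^2}{2d}\Big)\hat\pi_n+i\alpha\,\xi\cdot J_n+O(|\xi|\chi_n+|\xi|^3). \tag{4.7}$$
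At time $n+1$ each edge is read from its other endpoint. By Proposition 2.1(c),
$$J_{n+1}=-\sum_{u,y}e^{i\xi\cdot(u+y)}\,y\,\big[(1-\rho)\Theta(u,y)+\rho Q(u,y)\big]+O(\vartheta^n).$$
Expanding $e^{i\xi\cdot y}$ to first order and using (4.5) and (4.6) again, we obtain
$$J_{n+1}=-(1-\rho+\alpha\rho)J_n-\frac{i\xi}{d}\,\hat\pi_n+O(\chi_n+|\xi|^2). \tag{4.8}$$

*Step 3: elimination of $J_n$.* Let $\beta=\alpha/(2-\rho+\alpha\rho)$ and $z_n=\hat\pi_n+i\beta\,\xi\cdot J_n$. Then
$$1-2\beta=\frac{(1-\alpha)(2-\rho)}{2-\rho+\alpha\rho}=\sigma^2 .$$
By (4.7) and (4.8), the terms containing $J_n$ cancel in $z_{n+1}-z_n$. As $z_n=\hat\pi_n+O(|\xi|)$, what remains is
$$z_{n+1}=\Big(1-\frac{\sigma^2|\xi|^2}{2d}\Big)z_n+O(|\xi|\chi_n+|\xi|^3).$$
Since $z_1=1+O(|\xi|)$, iteration gives
$$\hat\pi_n=\Big(1-\frac{\sigma^2|\xi|^2}{2d}\Big)^{n-1}+O(|\xi|\log^3n+n|\xi|^3).$$
The constants do not depend on $\xi$. Replacing $\xi$ by $\xi/\sqrt n$ proves the stated estimate, and weak convergence follows from Lévy's continuity theorem. ∎

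## 5. Linear reinforcement

In this section $\alpha=1$. By Lemma 3.2 the increments of $\Theta_n$ are square summable, which by itself does not prevent mass from escaping to infinity. We will cancel their linear part.

Put $r_n(u)=\pi_n(u)/m_n(u)$. For a function $g$ on edges, put $\langle g\rangle_n(u)=\sum_vp_n(u,v)g(uv)$. Both are set to zero if $m_n(u)=0$. Then $0\le r_n\le\rho^{-1}+o(1)$ and $Q_{n+1}(u,v)=\Theta_n(uv)r_n(u)$. Define
$$s_n(uv)=r_n(u)+r_n(v)-1,\qquad y_n=\langle s_n\rangle_n .$$
By Proposition 2.1, up to errors of $\ell_1$-norm $O(\vartheta^n)$,
$$\Theta_{n+1}=\Theta_n(1+\rho s_n),\qquad m_{n+1}=m_n(1+\rho y_n),\qquad\pi_{n+1}=m_n(1-r_n+y_n). \tag{5.1}$$

For $j\in\{1,2\}$, let $\mathcal S_j$ be the class of uniformly bounded sequences of edge functions $g_n$, defined for large $n$, such that
$$\sum_n\sum_e\Theta_n(e)|g_n(e)|^j<\infty .$$
We use the same name for sequences of vertex functions, with $m_n$ in place of $\Theta_n$. Write $g_n\equiv g_n'$ if $g_n-g_n'\in\mathcal S_1$, and put $\Delta g_n=g_{n+1}-g_n$.

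We have $\mathcal S_1\subset\mathcal S_2$, and the product of two sequences in $\mathcal S_2$ belongs to $\mathcal S_1$. Each class is preserved by the following operations:

- multiplication by a bounded sequence;
- averaging, $g_n\mapsto\langle g_n\rangle_n$, by Jensen's inequality;
- passing from a vertex function $g_n$ to the edge function $\sum_{u\in e}|g_n(u)|$;
- the shift $g_n\mapsto g_{n+1}$, because $\Theta_n\le C\Theta_{n+1}$.

Since $\bar Q_{n+1}=\Theta_n(1+s_n)$ and $s_n$ is bounded, $\sum_e\Theta_ns_n^2\le CD_n$. So $s_n,y_n\in\mathcal S_2$ by Lemma 3.2.

Call a bounded sequence $g_n$ of edge functions *flat* if there is $t_n\in\mathcal S_2$ such that $|g_n(e)-\langle g_n\rangle_n(u)|\le t_n(e)$ whenever $u\in e\in E_n$. Every sequence in $\mathcal S_2$ is flat.

**Lemma 5.1.** *Let $a_n=1-\rho+\rho r_n$. Then $r_{n+1}\equiv1-r_n+a_ny_n$. Moreover, $\langle g_{n+1}\rangle_{n+1}\equiv\langle g_{n+1}\rangle_n$ for every flat sequence $g_n$.*

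*Proof.* From $r_{n+1}m_{n+1}=\pi_{n+1}$ and (5.1) we get $r_{n+1}(1+\rho y_n)\equiv1-r_n+y_n$. Thus $r_{n+1}-(1-r_n)\in\mathcal S_2$, and so $y_nr_{n+1}\equiv y_n(1-r_n)$. This proves the first claim.

In the same way, (5.1) gives $\langle g_{n+1}\rangle_{n+1}(1+\rho y_n)\equiv\langle g_{n+1}(1+\rho s_n)\rangle_n$. Equivalently,
$$\langle g_{n+1}\rangle_{n+1}(u)-\langle g_{n+1}\rangle_n(u)\equiv\rho\sum_vp_n(u,v)\,s_n(uv)\big[g_{n+1}(uv)-\langle g_{n+1}\rangle_{n+1}(u)\big].$$
The right-hand side is bounded in absolute value by $\langle|s_n|t_{n+1}\rangle_n(u)$, which belongs to $\mathcal S_1$. ∎

Introduce
$$q(r)=\frac{(1-\rho+\rho r)(1-\rho r)}{2-\rho},\qquad q_n=q(r_n),\qquad\kappa_n(e)=1-\sum_{u\in e}q_n(u).$$
The polynomial $q$ satisfies $q(1-r)=q(r)$. It is non-negative on $[0,\rho^{-1}]$ and has maximum $(2-\rho)/4$. So for large $n$ we have $|q_n|\le(2-\rho)/4$ and $\rho/2\le\kappa_n\le2$.

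**Proposition 5.2.** *The sequence $\Theta_n\sqrt{\kappa_n}$ converges in $\ell_1$.*

*Proof.* Define an operator on edge functions by
$$K_ng(e)=\sum_{u\in e}q_n(u)\langle g\rangle_n(u).$$
By Jensen's inequality, $K_n$ has norm at most $1-\rho/2$ on $L^1(\Theta_n)$, on $L^2(\Theta_n)$ and on bounded functions. Hence $(I-K_n)^{-1}$ preserves $\mathcal S_1$ and $\mathcal S_2$.

*Step 1.* A direct calculation gives $q'(1-r_n)a_n=\rho(a_n-2q_n)$. By Lemma 5.1 and Taylor expansion at $1-r_n$,
$$\Delta q_n\equiv\rho(a_n-2q_n)y_n,\qquad\Delta s_n(e)\equiv-2s_n(e)+\sum_{u\in e}a_n(u)y_n(u).$$
In particular $\Delta q_n,\Delta\kappa_n\in\mathcal S_2$. Sum the first relation over $u\in e$ and eliminate $\sum_{u\in e}a_ny_n$ using the second. The result is
$$\rho(I-K_n)s_n\equiv-\tfrac12\Delta\kappa_n-\tfrac\rho2\Delta s_n. \tag{5.2}$$

*Step 2.* Let $f_n=\frac12\log\kappa_n$. By the symmetry of $q$,
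$$\kappa_n(uv)=1-q(r_n(u))-q\big(r_n(u)-s_n(uv)\big).$$
So $|f_n(e)-\langle f_n\rangle_n(u)|\le C\big(|s_n(e)|+\langle|s_n|\rangle_n(u)\big)$ for $u\in e\in E_n$, and $f_n$ is flat. Consequently the sequence
$$\zeta_n(e)=(I-K_n)f_n(e)-\kappa_n(e)f_n(e)=\sum_{u\in e}q_n(u)\big[f_n(e)-\langle f_n\rangle_n(u)\big]$$
belongs to $\mathcal S_2$.

Consider the last expression at time $n+1$. Modulo $\mathcal S_1$ we may replace $q_{n+1}$ by $q_n$, since both $\Delta q_n$ and the bracket are in $\mathcal S_2$. By Lemma 5.1 we may then replace $\langle\cdot\rangle_{n+1}$ by $\langle\cdot\rangle_n$. Hence
$$\Delta\zeta_n\equiv(I-K_n)\Delta f_n-\kappa_n\Delta f_n\equiv(I-K_n)\Delta f_n-\tfrac12\Delta\kappa_n .$$
Combined with (5.2), this gives
$$(I-K_n)(\rho s_n+\Delta f_n)\equiv\Delta\big(\zeta_n-\tfrac\rho2s_n\big). \tag{5.3}$$

*Step 3.* Let $\psi_n=(I-K_n)^{-1}(\zeta_n-\frac\rho2s_n)$, which belongs to $\mathcal S_2$. The two replacements made in Step 2 also show that $K_{n+1}\psi_{n+1}\equiv K_n\psi_{n+1}$. So the right-hand side of (5.3) is equivalent to $(I-K_n)\Delta\psi_n$. Applying $(I-K_n)^{-1}$, we obtain
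$$\rho s_n+\Delta f_n-\Delta\psi_n\equiv0 .$$
Each of the three terms is in $\mathcal S_2$. Taylor expansion therefore gives $(1+\rho s_n)e^{\Delta f_n-\Delta\psi_n}\equiv1$.

By (5.1), the increments of $\Theta_ne^{f_n-\psi_n}$ thus have summable $\ell_1$-norms. Finally, $\psi_n\in\mathcal S_2$ implies $\|\Theta_n(e^{-\psi_n}-1)\|\to0$. ∎

Since $\kappa_n\asymp1$, this already proves that $(\Theta_n)$ is tight. It remains to show that $\kappa_n$ converges.

**Lemma 5.3.** *For every $b\ge0$, the sequence $A_n(b)=\sum_um_n(u)(r_n(u)-b)_+$ converges.*

*Proof.* Let $b\in[0,1]$, and put $A_n=A_n(b)$ and $A_n'=\sum_um_n(u)(1-b-r_n(u))_+$. By (5.1), up to an $\ell_1$-error $O(\vartheta^n)$,
$$\pi_{n+1}(u)-b\,m_{n+1}(u)=\sum_v\Theta_n(uv)\big[(1-b\rho)(r_n(v)-b)+b\rho\,(1-b-r_n(u))\big].$$
Take positive parts and sum over $u$. Then do the same with $1-b$ in place of $b$, taking negative parts. This gives
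$$\begin{aligned}A_{n+1}&\le(1-b\rho)A_n+b\rho A_n'+O(\vartheta^n),\\ A'_{n+1}&\le(1-(1-b)\rho)A_n'+(1-b)\rho A_n+O(\vartheta^n).\end{aligned}$$
So $(1-b)A_n+bA_n'$ is non-increasing up to summable errors, and it converges.

The identity $(r_n(u)-b)-(1-b-r_n(v))=s_n(uv)$ gives $|A_n-A_n'|\le2\|\Theta_ns_n\|\to0$. Hence $A_n$ converges. For $b=1$ we have $A_n'=0$, so $A_n(b)\to0$ for all $b\ge1$. ∎

*Proof of Theorem 2 for $\alpha=1$.* The laws of $r_n$ under the probability measures $m_n/2$ are supported in a fixed compact subset of $[0,\infty)$. By Lemma 5.3 they converge weakly to some law $\mathcal L$.

Let $u$ be a vertex with $\liminf m_n(u)=2\delta>0$. Every limit point of $r_n(u)$ is an atom of $\mathcal L$ of mass at least $\delta$, so there are only finitely many limit points. By Lemma 5.1, $r_n(u)+r_{n+1}(u)\to1$, and hence $r_{n+2}(u)-r_n(u)\to0$. It follows that $r_{2n}(u)$ and $r_{2n+1}(u)$ converge, to limits with sum one. By the symmetry of $q$, the sequence $q_n(u)$ converges.

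Let $M$ be the limit in Proposition 5.2. If $M(e)>0$, the preceding argument applies to both endpoints of $e$, so $\kappa_n(e)$ and $\Theta_n(e)$ converge. If $M(e)=0$, then $\Theta_n(e)\to0$. Likewise $\pi_n=m_nr_n$ converges pointwise along each parity.

The bounds $\Theta_n\le C\Theta_n\sqrt{\kappa_n}$ and $\pi_n\le Cm_n$ have right-hand sides that converge in $\ell_1$, the second once the first has been used. Dominated convergence therefore gives convergence in $\ell_1$. ∎

On the lattice with a single occupied parity, a second moment estimate gives more.

*Proof of Theorem 1(2).* Here $\vartheta$ can be any number in $(\mu^{-1/2},1)$. For $n\ge1$ put $W_n(u)=\sum_{v\sim u}T_n(uv)$, so that $N_n(u)\le W_n(u)$. For $u\in\mathbb L_n$ define
$$g_n(u)=\frac{N_n(u)}{W_n(u)}-\rho,\qquad\text{and let}\qquad\mathcal E_n=\sum_{u\in\mathbb L_n\cap V_n}W_n(u)g_n(u)^2 .$$

*Step 1: rate of convergence.* If $v\in\mathbb L_{n+1}$, no particle leaves $v$ in step $n+1$. Hence $W_{n+1}(v)=W_n(v)+N_{n+1}(v)$, and
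$$W_{n+1}(v)g_{n+1}(v)=\mu^{-1}N_{n+1}(v)-\rho W_n(v).$$
By (2.1), this has conditional mean $\sum_uT_n(uv)g_n(u)$ and conditional variance at most $CW_n(v)$. Using $W_{n+1}\ge W_n$ and the Cauchy–Schwarz inequality, we get
$$\mathbb E\big[W_{n+1}(v)g_{n+1}(v)^2\mid\mathcal F_n\big]\le\sum_{u\sim v}T_n(uv)g_n(u)^2+C .$$
Outside $V_n$ we have $W_ng_n^2=\rho^2W_0\le C$. Summing over $v$ gives $\mathbb E\mathcal E_{n+1}\le\mathbb E\mathcal E_n+Cn^d$. By Markov's inequality and the Borel–Cantelli lemma,
$$\mathcal E_n\le n^{d+3}\quad\text{for all large }n. \tag{5.4}$$
By Proposition 2.1(a) and the Cauchy–Schwarz inequality,
$$\|\Theta_ns_n\|=\sum_{u\in\mathbb L_n}|\pi_n(u)-m_n(u)|\le C\mu^{-n}\sqrt{S_n\mathcal E_n}+O(\vartheta^n)=O(\vartheta^n).$$
Now (5.1) gives $\|\Theta_n-\Theta\|=O(\vartheta^n)$. As $\Theta_n$ is supported on $E_n$, the tail bound follows.

*Step 2: a product formula.* Fix an edge $e$ and let $u_n$ be its endpoint in $\mathbb L_n$. Write $\tau_n=T_n(e)$ and $\lambda_n=\mu-1+\mu g_n(u_n)\in[0,\mu]$. The increment $Y=\tau_{n+1}-\tau_n$ has conditional mean $\lambda_n\tau_n$ and conditional variance at most $C\lambda_n\tau_n$. If $\lambda_n>0$, the Cauchy–Schwarz inequality gives
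$$\mathbb E\Big[\frac1{\tau_n}-\frac1{\tau_{n+1}}\,\Big|\,\mathcal F_n\Big]\ge\frac{\mathbb E[Y\mid\mathcal F_n]^2}{\tau_n\,\mathbb E[Y(\tau_n+Y)\mid\mathcal F_n]}\ge\frac{c\lambda_n}{\tau_n}.$$
Hence $\mathbb E\sum_n\lambda_n/\tau_n<\infty$.

Write $\tau_{n+1}=\tau_n(1+\lambda_n)(1+\epsilon_{n+1})$. The $\epsilon_{n+1}>-1$ are martingale differences with conditional variance at most $C\lambda_n/\tau_n$. So $\sum\epsilon_n$ and $\sum\epsilon_n^2$ converge. It follows that
$$T_n(e)\prod_{k=1}^{n-1}(1+\lambda_k)^{-1}\quad\text{converges to a positive limit.} \tag{5.5}$$

*Step 3: full support.* Call $u$ *heavy* if $\liminf n^{-1}\log W_n(u)>0$. A heavy vertex exists, since $\|\Theta\|=1$. If $u$ is heavy, then by (5.4) $g_n(u)\to0$ exponentially fast along the times with $u\in\mathbb L_n$. By (5.5), every edge $e$ at $u$ then satisfies $T_n(e)\ge\mu^{n/2+o(n)}$. So the neighbours of $u$ are heavy, and hence all vertices are heavy.

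Thus $\lambda_n\to\mu-1$ exponentially fast for every edge. By (5.5), $\mu^{-n}T_n(e)$ has a positive limit, and so $\Theta(e)>0$. ∎

## 6. Superlinear reinforcement

In this section $\alpha>1$. The bound on $\mathcal H_n$ forces most of the mass onto heavy edges, and we show that the mass on such edges cannot move away.

Fix $\delta\in(0,1)$. Constants may depend on $\delta$. Since $D_n\to0$, it follows from (3.2) and Lemma 3.3(b) that there is a sequence $\varepsilon_n\downarrow0$ with the following properties for all $k\ge n$. First,
$$\|\Theta_{k+1}-\Theta_k\|\le\varepsilon_n\qquad\text{and}\qquad\|\bar F_k-\Theta_k\|\le\varepsilon_n .$$
Second, for any two edges $e,e'$ sharing a vertex,
$$\Theta_k(e)\ge\delta/4\quad\Longrightarrow\quad\Theta_k(e')\le\varepsilon_n\ \text{ or }\ |\Theta_k(e')-\Theta_k(e)|\le\varepsilon_n. \tag{6.1}$$

**Lemma 6.1.** *Let $n$ be sufficiently large and let $\Theta_n(e_0)\ge\delta$. There is a finite connected set of edges $\mathcal C\ni e_0$ with the following properties.*

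(a) *The sequences $(\Theta_k(e))_k$, $e\in\mathcal C$, converge to a common limit. This limit is at least $\Theta_n(e_0)-o(1)$, where $o(1)\to0$ as $n\to\infty$, uniformly in $e_0$.*

(b) *$\sum_k\Theta_k(e)<\infty$ for every edge $e\notin\mathcal C$ that shares a vertex with $\mathcal C$.*

*Proof.* Let $\mathcal C$ be the component of $e_0$ in $\{e:\Theta_n(e)>\varepsilon_n\}$. By (6.1), the edges within $2/\delta+1$ steps of $e_0$ in $\mathcal C$ have weight greater than $\delta/2$. There are fewer than $2/\delta$ such edges, so they exhaust $\mathcal C$.

Let $U$ be the vertex set of $\mathcal C$, and put $\partial=\{(u,v):u\in U,\ v\sim u,\ uv\notin\mathcal C\}$. Define
$$\tau=\inf\Big\{k\ge n:\min_{e\in\mathcal C}\Theta_k(e)<\delta/4\Big\}.$$
For $n\le k<\tau$, the weights on $\mathcal C$ are equal up to $O(\varepsilon_n)$, by (6.1). Moreover $\Theta_k(uv)\le\varepsilon_n$ for all $(u,v)\in\partial$. This follows by induction: in one step such a weight can reach at most $2\varepsilon_n$, which rules out the second alternative in (6.1).

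Define
$$X_k=\pi_k(U),\quad Y_k=\sum_{\partial}\Theta_k(uv),\quad F_k^{\rm out}=\sum_\partial F_k(u,v),\quad F_k^{\rm in}=\sum_\partial F_k(v,u).$$
By Proposition 2.1,
$$\begin{aligned}X_{k+1}-X_k&=F^{\rm in}_{k+1}-F^{\rm out}_{k+1}+O(\vartheta^k),\\ \rho^{-1}(Y_{k+1}-Y_k)&=F^{\rm in}_{k+1}+F^{\rm out}_{k+1}-Y_k+O(\vartheta^k).\end{aligned}$$
Since $\alpha>1$ and $n$ is large, for $n\le k<\tau$ we have
$$F^{\rm out}_{k+1}\le\sum_\partial\Big(\frac{4\Theta_k(uv)}\delta\Big)^\alpha+O(\vartheta^k)\le\frac{Y_k}4+O(\vartheta^k).$$
Subtracting the two identities above, we obtain
$$\big(X_{k+1}-\rho^{-1}Y_{k+1}\big)-\big(X_k-\rho^{-1}Y_k\big)\ge\tfrac12Y_k-C\vartheta^k,\qquad n\le k<\tau. \tag{6.2}$$

For these $k$ we also have $Y_k=O(\varepsilon_n)$ and $X_k=\bar F_k(\mathcal C)+F_k^{\rm in}=\Theta_k(\mathcal C)+O(\varepsilon_n)$. So (6.2) gives $\Theta_k(\mathcal C)\ge\Theta_n(\mathcal C)-o(1)$. The weights on $\mathcal C$ are almost equal, so
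$$\Theta_k(e)\ge\Theta_n(e_0)-o(1)\ge\delta/2\qquad\text{for all }e\in\mathcal C .$$
This implies $k+1<\tau$, and hence $\tau=\infty$.

The sequence $X_k-\rho^{-1}Y_k$ is bounded. By (6.2) it converges and $\sum_kY_k<\infty$, which is (b). It follows that $X_k$ and $\Theta_k(\mathcal C)$ converge. Applying (6.1) at later and later times shows that the differences between the weights on $\mathcal C$ tend to zero. This proves (a). ∎

*Proof of Theorem 2 for $\alpha>1$, and of Theorem 1(3).* Apply Lemma 6.1, with a suitable $\delta$, to each edge with $\limsup\Theta_n(e)>0$. It shows that $\Theta_n$ converges pointwise to some $\Theta$, that the clusters of $\Theta$ are finite, and that $\Theta$ is constant on each of them.

For any $\delta\in(0,1)$, Lemma 3.2 gives
$$\sum_{e:\,\Theta_n(e)<\delta}\Theta_n(e)\le\frac{\mathcal H_n}{\log(1/\delta)}+\|\bar F_n-\Theta_n\|\le\frac{\sup_k\mathcal H_k}{\log(1/\delta)}+o(1).$$
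At most $1/\delta$ edges are missing from this sum, and Lemma 6.1(a) applies to each of them. Letting $n\to\infty$, we get
$$\|\Theta\|\ge1-\frac{\sup_k\mathcal H_k}{\log(1/\delta)}.$$
Since $\delta$ is arbitrary, $\|\Theta\|=1$. By Scheffé's lemma $\Theta_n\to\Theta$ in $\ell_1$.

It remains to treat $\pi_n$. It tends to zero at every vertex outside the clusters, because $\pi_n\le Cm_n$. Let $\mathcal C$ be a cluster with vertex set $U$, and let $P_{\mathcal C}$ be the transition matrix of simple random walk on $\mathcal C$. By Lemma 6.1 and Proposition 2.1(b), for every fixed $j$,
$$\pi_{k+2j}|_U=\pi_k|_U\,P_{\mathcal C}^{2j}+o(1)\qquad\text{as }k\to\infty. \tag{6.3}$$
The matrices $P_{\mathcal C}^{2j}$ converge as $j\to\infty$.

If $\mathcal C$ is not bipartite, the limiting matrix applied to $\pi_k|_U$ depends only on $\pi_k(U)$, which converges. If $\mathcal C$ is bipartite with classes $U'$ and $U''$, it depends only on $\pi_k(U')$ and $\pi_k(U'')$. These two masses are exchanged at each step, up to an error $O(Y_k+Y_{k+1}+\vartheta^k)$, which is summable. So they converge along each parity.

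In both cases (6.3) shows that $\pi_{2n}$ and $\pi_{2n+1}$ converge on $U$. Finally, $\pi_n\le Cm_n$ and $m_n$ converges in $\ell_1$, so both sequences converge in $\ell_1$. ∎
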